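\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand\CC{{\mathbb C}}
\newcommand\cc{{\mathfrak c}}
\newcommand\mm{{\mathfrak m}}
\newcommand\cZ{{\mathcal Z}}
\newcommand\cY{{\mathcal Y}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\codim{\operatorname{codim}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\dfn{\bf}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem*{Corollary}{Corollary}
\newtheorem*{Conjecture}{Conjecture}

\begin{document}
\pagestyle{plain}

\title{Smoothing commuting triples of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A commuting triple of complex $n\times n$ matrices is {\em smoothable} if it
is a limit of simultaneously diagonalizable triples. We prove, for every $n$,
that a triple is smoothable if one of its matrices has all eigenspaces of
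dimension at most $5$. This was known with $3$ in place of $5$, and is false
with $12$.

We also prove that the variety of commuting triples is irreducible for
$n\leq 16$; the published range was $n\leq 10$. Both results come from showing
that a first nonsmoothable component would have to be nearly as large as the
smoothable one.
\end{abstract}

\maketitle

\tableofcontents

\section{Statements of results}

Let $C_n$ be the variety of triples $(X,Y,Z)$ of pairwise commuting complex
$n\times n$ matrices. We identify a triple with the $\CC[x,y,z]$-module $M$
that it defines. The closure $P_n$ of the simultaneously diagonalizable triples
is a component of dimension $n^2+2n$, whose points are called {\dfn smoothable}.

For pairs of matrices the corresponding variety is irreducible \cite{MT}.
Knutson \cite{K} studied its equations by Gr\"obner degeneration, and the
scheme they define has now been shown to be normal and Cohen-Macaulay
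\cite{SY}. For four or more matrices, irreducibility holds exactly when
$n\leq3$ \cite{Ge1,Gu}. Gerstenhaber's question of irreducibility is thus open
only for triples. It is known that $C_n$ is reducible for $n\geq29$
\cite{Gu,HO}, and irreducible for $n\leq10$ \cite{GS,HO,O,Ha,S1,S3}. An
unpublished proof for $n=11$ is mentioned in \cite{JS}, which surveys the
problem.

The results valid for all $n$ are phrased in terms of {\dfn $k$-regular}
matrices, those whose eigenspaces have dimension at most $k$. A triple is known
to be smoothable if $X$ is $2$-regular \cite{NS} or $3$-regular \cite{S2}.

\begin{Theorem}\label{thm:regular}
For every $n$, a commuting triple $(X,Y,Z)$ with $X$ $5$-regular is smoothable.
\end{Theorem}

It is enough that some $5$-regular matrix $W$ commute with $Y$ and $Z$, since
the theorem then applies to $(X+tW,Y,Z)$ for general $t$.

\begin{Theorem}\label{thm:sixteen}
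The variety $C_n$ is irreducible for $n\leq16$.
\end{Theorem}

This does not finish Gerstenhaber's problem: the cases $17\leq n\leq28$ remain
open.

\begin{Corollary}
For $n\leq16$ and all $r\geq 1$, the Quot scheme of length $n$ quotients of
$\mathcal O_{\mathbb A^3}^{\oplus r}$ is irreducible.
\end{Corollary}

\begin{proof}
It is the image of the open set in $C_n\times(\CC^n)^r$ on which the $r$
vectors generate the module.
\end{proof}

The earlier irreducibility proofs exhibit deformations, one Jordan type at a
time. Ours only compares dimensions. The obstacle to such an argument is that
$C_n$ has about $3n^2$ equations while $P_n$ has codimension about $2n^2$, so
that another component could be very small. Our main point is that the
\emph{first} one to appear cannot be.

Call a component $\cZ\neq P_n$ of $C_n$ {\dfn minimal} if all proper submodules
and proper quotients of its general member are smoothable. Write $j$ for the
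number of Jordan blocks of $X$ at a general point of $\cZ$, and put
$$\Gamma(g)=2g+\min\big(3,\lfloor j/g\rfloor\big),$$
a nondecreasing function of the positive integer $g$.

\begin{Theorem}\label{thm:lower}
Let $\cZ$ be a minimal component. Each module in $\cZ$ is supported at one
point. If $g$ is either the minimal number of generators of a general member,
or the dimension of its socle, then
$$\dim\cZ\ \geq\ n^2+2n+2-\Gamma(g)\ \geq\ \dim P_n-2g-1.$$
\end{Theorem}

We prove this first, in section \ref{sec:lower}. Section \ref{sec:upper} gives
two upper bounds on $\dim\cZ$, one of them by a Gr\"obner degeneration. In
section \ref{sec:compare} we compare the bounds, and obtain theorems
\ref{thm:regular} and \ref{thm:sixteen} together. The last section shows that
theorem \ref{thm:regular} fails for $12$-regular matrices, and states two
conjectures.

Several ingredients are borrowed. Induction through submodules of colength one
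is familiar for sheaves on surfaces \cite{EL}. Controlling the commutator
equations by rescaling matrix entries is the method of \cite{K}, and
degenerating them to symplectic pairings indexed by a forest is an idea of
Aizenbud and Avni \cite{AA}. The study of a linear space of nilpotent matrices
through its general element goes back to \cite{Ge2}.

\section{A lower bound on dimension}\label{sec:lower}

\begin{proof}[Proof of theorem \ref{thm:lower}]
Let $M$ be general in $\cZ$, and so on no other component. If $M$ were
supported at several points it would be a direct sum of smoothable modules,
hence smoothable. So $M$, and with it every member of $\cZ$, is supported at one
point. Translate $M$ to the origin, and let $\mm=(x,y,z)$. Transposition
preserves minimality and exchanges generators with socle, so we may take
$g=\dim M/\mm M$.

Let $M'$ be a general hyperplane containing $\mm M$, and $g'$ its number of
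generators. Put $m=n-1$. The triples preserving the hyperplane $M'$ have the form
$$\begin{pmatrix}X_i'&u_i\\0&t_i\end{pmatrix},\qquad u_i\in\CC^m,\quad
t_i\in\CC,\quad i=1,2,3 .$$
Restrict $(X_i')$ to lie in $P_m$. This leaves an irreducible variety of
dimension $m^2+5m+3$, which contains $M$ by minimality. On it, commutativity is
the vanishing of $f=(f_{23},f_{31},f_{12})\in\CC^{3m}$, where
$$f_{ik}=(X_i'-t_i)u_k-(X_k'-t_k)u_i .$$

These equations are redundant, since $f$ is always killed by the Koszul map
$$\partial=(X_1'-t_1,\ X_2'-t_2,\ X_3'-t_3):\CC^{3m}\to\CC^m .$$
At $M$ this map has rank $m-g'$. Choose a subspace $U\subset\CC^{3m}$ of that
dimension on which it is injective. It stays injective on $U$ near $M$, so
there $f$ vanishes as soon as it vanishes modulo $U$. That takes only $2m+g'$
equations. By Krull's theorem, the commuting triples preserving $M'$ have
dimension at least $m^2+3m+3-g'$ at $M$.

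Letting the hyperplane vary adds $m$ dimensions. So the variety of pairs
(commuting triple, invariant hyperplane) has dimension at least $n^2+2n-g'$ at
$(M,M')$. Near that point it lies over $\cZ$, with fibers $\mathbb P^{g-1}$.
Hence
$$\dim\cZ\geq n^2+2n+1-g-g'.$$

It remains to bound $g'=g-1+\dim\mm M/\mm M'$. Let $h=\dim\mm M/\mm^2M$. Take
$g$ general generators of $M$, one after another, and consider the span in
$\mm M/\mm^2M$ of their multiples. Its dimension is a submodular function of
the set of generators used, and depends only on their number. So the successive
increments weakly decrease, and the last one, $\dim\mm M/\mm M'$, is at most
$h/g$. Finally $h\leq3g$, and
$h\leq\dim\mm M/X\mm M=\dim\ker(X|_{\mm M})\leq j$.
\end{proof}

From now on $\cZ$ is a minimal component, and $g$ is the smaller of the two
numbers in theorem \ref{thm:lower}. We have $\cZ\cong\CC^3\times\cZ_0$, where
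$\cZ_0$ consists of the nilpotent triples in $\cZ$. Put
$\delta=\dim\cZ_0-n^2$. The theorem says that
\begin{equation}\label{eq:lower}
\delta+\Gamma(g)\geq2n-1 .
\end{equation}

\section{Two upper bounds}\label{sec:upper}

\subsection{Fixing the first matrix.}

Being a component, $\cZ$ is stable under conjugation and under linear changes
of the three matrices. Fix the first matrix $X$ of a general point of $\cZ_0$,
and let $\mathcal O$ be its conjugacy class. Write
$\lambda=(\lambda_1\geq\dots\geq\lambda_j)$ for its Jordan type, $m_i$ for the
number of blocks of size $i$, and $\mu_i$ for the number of size at least $i$.
The centralizer $\cc$ of $X$ has dimension
$\sum_i\mu_i^2=\sum_a(2a-1)\lambda_a$.

Let $F=\{(Y,Z):(X,Y,Z)\in\cZ_0\}\subset\cc^2$. Since the unit group
$\cc^\times$ is connected, $F$ is an irreducible cone, and
$$\delta=\dim F-\dim\cc .$$
Its two projections to $\cc$ have the same image $\cY$, which is closed because
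$F$ is stable under scaling $Z$.

An element $W\in\cc$ is a $j\times j$ matrix whose entry $(a,b)$, the map from
block $b$ to block $a$, is a truncated series in $x$. Multiply that entry by
$x^{(\lambda_b-\lambda_a)/2}$, which respects matrix multiplication. It then
ranges over
$$x^{|\lambda_a-\lambda_b|/2}\,\CC[x]\quad\text{modulo}\quad
x^{(\lambda_a+\lambda_b)/2}.$$
We call the coefficient of $x^{|\lambda_a-\lambda_b|/2}$ its {\dfn leading
coefficient}. Put
$$N_i=X^{i-1}M,\qquad A_i=N_i/N_{i+1},\qquad B_i=N_i\cap\ker X .$$
Both $A_i$ and $B_i$ have bases indexed by the blocks of size at least $i$. The
element $W$ acts on $A_i$ by its leading coefficients with
$\lambda_a\leq\lambda_b$, and on $B_i$ by those with $\lambda_a\geq\lambda_b$.
The number of generators of $(X,Y,Z)$ is $\dim A_1/(YA_1+ZA_1)$, and its socle
is the common kernel of $Y,Z$ on $B_1$.

Let $V_i=\ker(X:A_i\to A_{i+1})\cong B_i/B_{i+1}$, which has dimension $m_i$.
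The coefficients of $x^{1/2}$ in $W$ form maps $\alpha_i:V_i\to V_{i+1}$ and
$\beta_i:V_{i+1}\to V_i$.

\begin{Lemma}\label{lem:general}
\begin{enumerate}
\item For general $Y\in\cY$, the centralizer of $Y$ in $\cc$ is $\CC\oplus K$,
where $K$ is a linear space with $Y\in K\subset\cY$. Moreover
$\{Y\}\times K\subset F$, and $\delta=\dim K-\codim_\cc\cY$.
\item For $W\in\cY$, the leading coefficients between blocks of equal size
vanish.
\item If $W\in\cY$ has $\alpha_i=\beta_i=0$, with $i\geq2$, then
$\alpha_{i-1}\beta_{i-1}=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The commuting triples $(X,Y,W)$ form a linear space through a point lying
only on $\cZ$, so they all lie in $\cZ$. The traceless $W$ form the space $K$,
which is the fiber of $F$ over $Y$.

(2) The line $X+tW$ lies in $\overline{\mathcal O}$. So $W$ is tangent to
$\mathcal O$ at $X$, i.e.\ $\Tr(W\cc)=0$, and this is the assertion.

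(3) Conjugation by a suitable diagonal matrix multiplies each term $x^d$ by
$s^{2d}$. Apply it to $X+stW$, divide by $s^2$, and let $s\to0$. By (2) we get
$X+tW'\in\overline{\mathcal O}$, where $W'$ consists of the $x^{1/2}$ terms of
$W$. By hypothesis $W'$ preserves the sum of the blocks of size at most $i$,
and also the sum of the other blocks. For general $t$, the rank of $(X+tW')^i$
on the second summand is already at least the rank of $X^i$. So $(X+tW')^i$
vanishes on the first. The coefficient of $t^2$ gives
$x^{i-1}\alpha_{i-1}\beta_{i-1}\equiv0$ modulo $x^i$.
\end{proof}

\subsection{A Gr\"obner degeneration, for at most five blocks.}

In this subsection $j\leq5$. Write $v_{ab}=(y_{ab},z_{ab})$ for the entries of
a pair $(Y,Z)\in\cc^2$. Entry $(a,b)$ of its commutator is
$\sum_c\det(v_{ac},v_{cb})$. Consider the two chains of positions
\begin{gather*}
54,\ 42,\ 21,\ 22,\ 12,\ 23,\ 33,\ 32,\ 43,\ 44,\ 24,\ 45;\\
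34,\ 13,\ 35,\ 55,\ 53,\ 31 .
\end{gather*}
Each of the sixteen pairs of neighbors has the form $\{ac,cb\}$, with $c$ weakly
between $a$ and $b$. Call such a pair a {\dfn link}, of {\dfn length}
$$\tfrac12\big(\lambda_a+\lambda_b-|\lambda_a-\lambda_c|
-|\lambda_c-\lambda_b|\big).$$
Call the following eighteen series {\dfn spare}: $z_{54},y_{45},z_{34},y_{31}$,
and both series in each of the positions $11,14,41,15,51,25,52$. When $j<5$,
discard everything involving an index larger than $j$.

\begin{Proposition}\label{prop:degen}
Number the blocks in any order. Let $F'\subset\cc^2$ be a closed cone of
commuting pairs, on which the leading coefficients of $\sigma$ of the spare
series vanish. Then the codimension of $F'$ is at least $\sigma$ plus the total
length of the links. In particular, using the decreasing order (with
$\lambda_a=0$ for $a>j$),
\begin{equation}\label{eq:degen}
\dim F'-\dim\cc\ \leq\ 2n-(\lambda_1+\lambda_2-\lambda_5)-\sigma .
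\end{equation}
\end{Proposition}

\begin{proof}
Give every coefficient of $v_{ab}$ the weight $w_{ab}-100|a-b|$, where
$$w=\begin{pmatrix}
0&0&-3&-30&-30\\
0&1&0&-4&-30\\
-7&0&2&0&-7\\
-30&-6&0&5&0\\
-30&-30&-7&0&8
\end{pmatrix}.$$
For each link $\{ac,cb\}$, the unique heaviest term in entry $(a,b)$ of the
commutator is $\det(v_{ac},v_{cb})$. To see this one need only compare
$w_{ac'}+w_{c'b}$ for the indices $c'$ between $a$ and $b$. So these determinants
vanish on the corresponding flat limit of $F'$.

Degenerate again, giving the $y$-series in the $i$th position of either chain
the weight $-i$, and all other series the weight $0$. Each determinant becomes
the product of the $y$-series in one position and the $z$-series in the next.
These products have no factor in common, and the series not used in them are
the spare ones.

For such a product to vanish modulo $x^{(\lambda_a+\lambda_b)/2}$, the orders of
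its factors must add up to at least that exponent. This defines a union of
linear spaces, of codimension at least the length of the link. The $\sigma$
linear conditions survive both limits, and flat limits of cones preserve
dimension. The first claim follows.

In the decreasing order a link has length $\lambda_{\max(a,b)}$. The total
length is then $2\lambda_2+3\lambda_3+5\lambda_4+6\lambda_5$, which gives
\eqref{eq:degen}.
\end{proof}

\subsection{Filtering by powers of $X$.}

Now let $j$ be arbitrary, and put $\cc_i=\End_{\CC[X]}(N_i)$. We use two facts,
both visible from the matrix description.
\begin{itemize}
\item Restriction $\cc_i\to\cc_{i+1}$ is onto, with kernel $\Hom(A_i,B_i)$.
\item The elements of $\cc_i$ acting as zero on $A_i$ and $B_i$ form the ideal
$X\cc_i$, which is isomorphic to $\cc_{i+1}$ as a $\cc$-bimodule.
\end{itemize}
Let $\cY_i$ be the closure of the image of $\cY$ in $\cc_i$, and $c_i$ its
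codimension. For general $Y\in\cY$, let $e_i,a_i,b_i,h_i$ be the dimensions of
the subspaces commuting with $Y$ in
$$\cc_i,\qquad\End(A_i),\qquad\End(B_i),\qquad\Hom(A_i,B_i).$$
Then $e_i\leq e_{i+1}+h_i$. Also $h_i\leq(a_i+b_i)/2$, since $h_i$ is the dot
product of the transposed Jordan types of $Y$ on $A_i$ and $B_i$, while $a_i$
and $b_i$ are their squared norms.

We need the following case of \cite[proposition 1.2]{L}.
\begin{quote}
$(*)$ Fix a partial flag, and nilpotent operators on its graded pieces, with
centralizers of total dimension $a'$. Among the flag-preserving operators
inducing these, the members of a given conjugacy class with centralizer
dimension $a$ have codimension at least $(a-a')/2$.
\end{quote}

\begin{Lemma}\label{lem:codim}
We have $c_i-c_{i+1}\geq\frac12(a_i+b_i)-\frac12(a_{i+1}+b_{i+1})$. The same
holds with $\cY$ replaced by any irreducible subvariety of $\cc$ satisfying
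lemma \ref{lem:general}(2).
\end{Lemma}

\begin{proof}
Consider a general fiber of $\cY_i\to\cY_{i+1}$. The coordinates on the ambient
fiber include three disjoint groups of leading coefficients: the maps
$V_i\to V_i$, $A_{i+1}\to V_i$, and $V_i\to B_{i+1}$. The first group vanishes,
which is $m_i^2$ conditions. By $(*)$, the general Jordan type on $A_i$ confines
the second to codimension at least $(a_i-a_{i+1}-m_i^2)/2$. The third is treated
likewise, using $B_i$.
\end{proof}

Put $p_i=e_i-c_i$. This is the codimension in $\cY_i$ of a general
$\cc_i^\times$-orbit. With $L=\lambda_1$, define
$$p=\mu_L+\sum_{i=4}^{L-1}\mu_i^2\quad\text{if }L\geq4,\qquad\qquad
p=0\quad\text{if }L\leq3 .$$

\begin{Lemma}\label{lem:moduli}
If $L\geq2$ then $p_{L-1}\leq\mu_L$. In all cases $p_3\leq p$.
\end{Lemma}

\begin{proof}
By lemma \ref{lem:general}(2), $Y$ kills $N_L$. So $p_L=0$, and $XY=0$ on
$N_{L-1}$. By \cite{GP}, the indecomposable nilpotent pairs with $XY=YX=0$ of a
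given size consist of finitely many ``strings'' and finitely many one-parameter
families of ``bands'', and $X\neq0$ on each band. As $X$ has rank $\mu_L$ on
$N_{L-1}$, at most $\mu_L$ parameters occur.

Lemma \ref{lem:codim} and the inequalities preceding $(*)$ give
$$p_i\leq p_{i+1}+\tfrac12(a_{i+1}+b_{i+1})\leq p_{i+1}+\mu_{i+1}^2,$$
and the second claim follows.
\end{proof}

An element of $K$ acting as zero on $A_3$ and $B_3$ acts on $A_2$ and $B_2$
through a pair of maps. These pairs form a linear space
$$\Omega\subset\Hom(A_3,V_2)\oplus\Hom(V_2,B_3).$$
Let $\omega=\dim\Omega$, let $r_A,r_B$ be the largest ranks occurring in its
two projections, and put $r=r_A+r_B$.

\begin{Proposition}\label{prop:filter}
\begin{enumerate}
\item $\delta\leq p+\mu_3^2+\omega$.
\item $\omega\leq m_2(\mu_3+\mu_4)$. With $q=\max(\mu_3,m_2)$, the two
projections of $\Omega$ have dimensions at most $qr_A$ and $qr_B$, so also
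$\omega\leq qr$.
\item $g\leq\min(\mu_2,\ \mu_1-r_A,\ \mu_1-r_B)$, and $2g\leq\mu_1+\mu_2-r$.
\item If $L=3$ then $\delta\leq\mu_3(1+m_2)+m_1(2\mu_2-m_1)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) We filter $K$ in three steps. Its image in $\End(A_3)$ consists of strictly
triangular matrices. Since $Y\in K\subset\cY$, the general one has the Jordan
type of $Y$ on $A_3$. So by $(*)$ this image has dimension at most
$(\mu_3^2-a_3)/2$, and similarly for $B_3$. The second step is $\Omega$. What is
left acts as zero on $A_2$ and $B_2$, so restricts to an element of
$X\cc_2\cong\cc_3$ commuting with $Y$. This last step has dimension at most
$e_3+h_1$. Therefore
$$\dim K\leq\mu_3^2-\tfrac12(a_3+b_3)+\omega+e_3+\tfrac12(a_1+b_1).$$
By lemma \ref{lem:codim}, $c_1\geq c_3+\frac12(a_1+b_1)-\frac12(a_3+b_3)$.
Subtracting, $\delta\leq p_3+\mu_3^2+\omega$.

(2) By lemma \ref{lem:general}(3), the components $(\beta_2,\alpha_2)$ of
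$\Omega$ form an isotropic subspace for the nondegenerate quadratic form
$\Tr(\alpha_2\beta_2)$. So they contribute at most $m_2m_3$ dimensions. The
remaining coordinates number $2m_2\mu_4$. The other claims are Flanders' theorem
\cite{F}: a linear space of $k\times l$ matrices of rank at most $\rho$ has
dimension at most $\rho\max(k,l)$.

(3) By semicontinuity, $g$ is at most the number of generators of $(X,Y,W)$, for
any $W\in K$. This gives $g\leq\mu_1-r_A$, and $g\leq\mu_2-r_A$ if
$V_1\subset YA_1$. Dually $g\leq\mu_1-r_B$, and $g\leq\mu_2-r_B$ if
$\ker(Y|_{B_1})\subset B_2$. It suffices to show that one of these two
inclusions holds.

Otherwise there is a functional on $A_1/YA_1$ which is nonzero on $V_1$, and a
vector in $\ker(Y|_{B_1})$ outside $B_2$. Their product is a rank one matrix
commuting with $X$ and $Y$. Being singular, it lies in $K$. But its leading
coefficients $V_1\to V_1$ do not all vanish, against lemma \ref{lem:general}(2).

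(4) Here the leading coefficients of the elements of $K$ span at most
$\omega+2m_1\mu_2$ dimensions, and $K\cap X\cc$ has dimension $e_2$. Also
$c_1\geq c_2+m_1^2$. Now use $p_2\leq\mu_3$ and $\omega\leq m_2\mu_3$.
\end{proof}

For two Jordan types we will need to know that the first inequality is strict.
Let $\iota:B_3\to A_3$ be the natural map, which has rank $m_3$.

\begin{Lemma}\label{lem:strict}
Let $Y\in\cY$ be general. Suppose that $Y$ is zero on $A_3$, that
$\ker(Y|_{A_1})$ has nonzero image in $A_3$, that $B_3\not\subset YB_1$, and that
$\dim\iota(\ker Y|_{B_3})\geq2$. Then $\delta<p+\mu_3^2+\omega$.
\end{Lemma}

\begin{proof}
Otherwise every estimate in the proof of proposition \ref{prop:filter}(1) is an
equality. Let $\mathfrak n=\{U\in\cc:X^3U=0\}$, which restricts onto
$\Hom(A_3,B_3)\subset\cc_3$. Adding $X\mathfrak n$ to $\cY$ changes neither the
leading coefficients nor $\cY_3$. Since lemma \ref{lem:codim} applies to the
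enlarged variety, and is sharp for $\cY$ when $i=1,2$, we must have
$\cY+X\mathfrak n=\cY$.

Take $T\in\mathfrak n$ commuting with $Y$ on $N_3$. Sharpness in the last step
of the filtration says that $XT|_{N_2}$ extends to an element of $K$. Hence
$X[Y,T]$ lies in $I=[Y,\Hom(A_1,B_1)]$. The same is true with $Y+XU$ in place of
$Y$, for general $U\in\mathfrak n$, and $I$ is unchanged. So $X^2[U,T]\in I$ for
all $U\in\mathfrak n$.

Choose $\xi\in\ker(Y|_{A_1})$ with image $\bar\xi\neq0$ in $A_3$, and a
functional $\phi$ on $B_1/YB_1$ which is nonzero on $B_3$. The functional
$W\mapsto\phi(W\xi)$ kills $I$, so
$$\phi(U\iota T\bar\xi)=\phi(T\iota U\bar\xi)\qquad
\text{for all }U:A_3\to B_3 .$$
Using the $U$ which kill $\bar\xi$, we find $\iota T\bar\xi\in\CC\bar\xi$. But
$T$ may be any map from $A_3$ to $\ker(Y|_{B_3})$, so this contradicts the last
hypothesis.
\end{proof}

\section{Comparing the bounds}\label{sec:compare}

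\begin{Proposition}\label{prop:main}
A minimal component has $j\geq6$ and $n\geq17$.
\end{Proposition}

The proof takes the next three subsections. Suppose that $j\leq5$ or $n\leq16$.
We know $n\geq4$, by \cite{GS}.

\subsection{At most five blocks.}

\begin{Lemma}\label{lem:five}
If $j\leq5$, then $\mu_3\leq3$ and $\mu_4\leq1$.
\end{Lemma}

\begin{proof}
Suppose instead that $\lambda_4\geq3$ or $\lambda_2\geq4$. Put
$s=\lambda_1+\lambda_2-\lambda_5\geq3$. By \eqref{eq:lower} and
\eqref{eq:degen}, applied to $F$,
$$s+\sigma\leq\Gamma(g)+1 .$$
Lemma \ref{lem:general}(2) gives
$$\sigma\geq2+[\lambda_1=\lambda_3]+[\lambda_3=\lambda_4]
+2[\lambda_4=\lambda_5]+4[\lambda_1=\lambda_4],$$
where a bracket is $1$ if both blocks exist and have equal size, and $0$
otherwise.

\emph{Let $g\leq3$}, so that $s+\sigma\leq8$. If $j\leq4$ then either $s\geq7$,
or $\lambda=(3,3,3,3)$ and $\sigma\geq8$. Both are impossible. If $j=5$ then
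$$s+\sigma\geq\lambda_1+4+(\lambda_2-\lambda_3)+[\lambda_1=\lambda_3].$$
This excludes $\lambda_1\geq5$ and $\lambda_1=\lambda_2=4$, leaving
$\lambda_2=\lambda_3=\lambda_4=3$ and $\lambda_1\leq4$. Of these six partitions,
the estimate for $\sigma$ excludes all but $(4,3,3,3,2)$.

For that one, number the blocks so that their sizes are $3,4,3,3,2$. Eight links
have length $3$, eight have length $2$, and $\sigma\geq8$. Proposition
\ref{prop:degen} gives $\delta\leq67-48=19$, while \eqref{eq:lower} requires
$\delta\geq22$.

\emph{Let $g=j\geq4$}. Then all leading coefficients vanish on $F$. For $j=4$
this gives $s+\sigma\geq6+6>\Gamma(4)+1$, and for $j=5$ it gives
$\sigma=18>\Gamma(5)+1$.

\emph{Let $g=4$ and $j=5$}. Then $YA_1+ZA_1$ has dimension at most one. Suppose
it is generically a line, and take the closure in $F\times\mathbb P(A_1)$ of the
graph of this line. The closure is stable under scaling $F$, so its image in
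$\mathbb P(A_1)$ is closed. The image is also irreducible and stable under the
diagonal torus of $\cc^\times$, hence is a coordinate subspace. Let $a$ be its
first coordinate, and pass to a component of the fiber over the $a$th coordinate
point. This loses at most $5-a$ dimensions.

On that component the leading coefficients below the diagonal vanish outside row
$a$. The eight spare series below the diagonal lie in rows $3,4,5$, which contain
$1,2,5$ of them. So at least $3+(5-a)$ of their leading coefficients vanish, a
net gain of $3$. If $YA_1+ZA_1$ is always zero, all eight vanish with no loss.

The component is again a torus-stable cone, so we can repeat the argument with
the common kernel on $B_1$. The eight spare series above the diagonal lie in
columns $4,5$, which contain $3,5$ of them, and the net gain is again at least
$3$. Counting position $11$ as well, \eqref{eq:degen} gives
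$\delta\leq2n-s-8\leq2n-11$. But \eqref{eq:lower} requires $\delta\geq2n-10$.
\end{proof}

\subsection{Reduction to four Jordan types.}

Put $t=\mu_1+\mu_2-r$. Since $r\leq2\min(\mu_3,m_2)\leq\mu_2$, we have $t\geq j$.
Let $\epsilon=1$ if $r=\mu_2$, and $\epsilon=0$ otherwise. Then
$$\Gamma(g)\leq\Gamma(\lfloor t/2\rfloor)\leq t+1+\epsilon .$$
Put $R=\sum_{i\geq4}\mu_i$ and $D=2R-p$. Thus $D=0$ for $L\leq3$, and otherwise
$$D=\mu_L+\sum_{i=4}^{L-1}\mu_i(2-\mu_i).$$
Combining \eqref{eq:lower} with proposition \ref{prop:filter}(1), and using
$n=m_1+2m_2+3\mu_3+R$, we get
\begin{equation}\label{eq:master}
m_1+2m_2+D\ <\ (\mu_3-1)(\mu_3-3)+\omega-r+\epsilon .
\end{equation}
We go through the values of $\mu_3$, bounding $\omega-r$ by proposition
\ref{prop:filter}(2).

\smallskip
\emph{Case $\mu_3=0$.} Here \eqref{eq:master} says $n<3+\epsilon$, contrary to
$n\geq4$.

\smallskip
\emph{Case $\mu_3=1$.} We have $D\geq0$, $\omega\leq2m_2$ and $\epsilon\leq r$,
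so \eqref{eq:master} fails.

\smallskip
\emph{Case $\mu_3=2$.} We have $D\geq0$, and $D\geq1$ if $\mu_4>0$. If $m_2\leq2$
then $\omega-r\leq\omega/2\leq2m_2$, and \eqref{eq:master} fails. If $m_2\geq3$
then $\epsilon=0$ and $\omega-r\leq(2+\mu_4)(m_2-1)$, so
$$m_1+D<\mu_4(m_2-1)-3 .$$
Hence $\mu_4(m_2-1)\geq5$. As $j\leq5$ or $n\leq16$, this leaves only
$\lambda=(4,4,2,2,2,2)$.

\smallskip
\emph{Case $\mu_3=3$.} Now $m_2\leq3$, so
$\omega-r\leq\frac23\omega\leq2m_2+\frac23m_2\mu_4$. The last expression also
bounds $\omega-r+\epsilon$, because $\epsilon=1$ forces $m_2=3$, $r=6$ and
$\mu_4\leq1$. Therefore
$$m_1+D+1\leq\tfrac23m_2\mu_4 .$$
If $j\leq5$, then $m_2\leq2$, and lemma \ref{lem:five} gives $\mu_4\leq1$ and
$D=R\geq\mu_4$. So the inequality fails. Otherwise $m_1+m_2\geq3$ and
$m_1+2m_2+R\leq7$, and there are four possibilities:
$$\begin{array}{c|c|c|c}
m_2&m_1&R&D\\ \hline
0&\geq3&\leq4&\geq-2\\
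1&\geq2&\leq3&\geq0\\
2&\geq1&\leq2&R\\
3&\geq0&\leq1&R
\end{array}$$
The inequality fails in the first three rows. In the last it leaves only
$\lambda=(4,3,3,2,2,2)$.

\smallskip
\emph{Case $\mu_3\geq4$.} By lemma \ref{lem:five} we have $j\geq6$, so $n\leq16$.
If $\mu_3=4$ and $m_2=0$, then $m_1\geq2$ and $p=R\leq2$. In that case
$\delta+\Gamma(g)\leq(16+R)+10$, while $2n-1\geq27+2R$.

Five partitions are left. Three of them violate \eqref{eq:lower}, by proposition
\ref{prop:filter}(4) and the bound $g\leq\mu_2$:
$$\begin{array}{c|c|c|c}
\lambda&\delta&\Gamma(\mu_2)&2n-1\\ \hline
(3,3,3,3,2,1)&\leq17&11&29\\
(3,3,3,3,2,2)&\leq12&13&31\\
(3,3,3,3,3,1)&\leq14&11&31
\end{array}$$
The others are $(3,3,3,3,2,1,1)$ and $(4,3,3,3,2,1)$.

\subsection{The four remaining types.}

All four have $n=16$, so that $\delta+\Gamma(g)\geq31$.

\smallskip
\emph{Type $(4,4,2,2,2,2)$.} Here $\delta\leq22$, and \eqref{eq:master} forces
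$\omega=16$. So every map from the plane $A_3$ to the four-dimensional space $V_2$
comes from $K$. Since $K\subset\cY$, the general $Y$ has rank $2$ on $A_1$. Choose
$W\in K$ whose image in $A_1$ is a plane meeting $YA_1$ only in $0$. Then $(X,Y,W)$
has two generators, so $g\leq2$ and $\delta+\Gamma(g)\leq29$.

\smallskip
\emph{Type $(4,3,3,2,2,2)$.} Here \eqref{eq:master} forces $\omega=12$ and $r=4$.
As $\delta\leq22$, we need $g\geq4$. So $r_A=r_B=2$ by proposition
\ref{prop:filter}(3), and $\Omega$ is the product of its two projections, each of
dimension $6$. Lemma \ref{lem:general}(3) now says that every $\alpha_2$ occurring
in $\Omega$ kills the image of every $\beta_2$. If those images span $d$ of the
three dimensions of $V_2$, then the projections have dimensions at most $3+2d$ and
$3+2(3-d)$. These cannot both be at least $6$.

\smallskip
\emph{Type $(3,3,3,3,2,1,1)$.} Here $Y$ is zero on $A_3$ and $B_3$, which have
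dimension $4$, and $\iota$ is an isomorphism. On $A_1$ and on $B_1$, the rank of $Y$
is at most $m_1+m_2=3$. So lemma \ref{lem:strict} applies, and $\delta\leq19$. But
$\Gamma(g)\leq\Gamma(5)=11$.

\smallskip
\emph{Type $(4,3,3,3,2,1)$.} Here $g\leq5$. Suppose first that $g=5$. On $A_1$, the
pair $Y,Z$ is strictly triangular with image in a common line. If the first nonzero
coordinate of that line is the $a$th, such pairs depend on at most
$(6-a)+2(a-1)\leq10$ parameters. The dual statement holds on $B_1$. So the subcone
of $F$ on which all leading coefficients vanish has codimension at most $20$.
The sixth block plays no part in this subcone, and by \eqref{eq:degen} for the first
five blocks its dimension is at most $67+30-5-18=74$. Thus
$\delta\leq74+20-78=16$, while $\Gamma(5)=11$.

So $g\leq4$ and $\delta\geq22$. Since $p+\mu_3^2+\omega\leq1+16+5$, proposition
\ref{prop:filter}(1) is an equality. Now $Y$ has rank at most one on each of $A_3$
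and $B_3$. If both ranks are one then $a_3=b_3=10$, and equality requires the pairs
$(\alpha_3,\beta_3)$ coming from $K$ to fill all six available dimensions. This
contradicts $\alpha_3\beta_3=0$, which holds by lemma \ref{lem:general}(3).

Transposing if necessary, we may therefore assume that $Y$ is zero on $A_3$. Its
rank is then at most $2$ on $A_1$ and at most $3$ on $B_1$, while
$\iota(\ker Y|_{B_3})$ has dimension at least $2$. Lemma \ref{lem:strict} applies,
and contradicts the equality. This proves proposition \ref{prop:main}.\qed

\begin{proof}[Proofs of theorems \ref{thm:regular} and \ref{thm:sixteen}]
Take a nonsmoothable triple with $X$ $5$-regular and $n$ least possible, and a
component $\cZ$ containing it. The $5$-regularity of $X$ is an open condition, and
passes to submodules and quotients. So $\cZ$ is minimal. Its general $X$ has a
single eigenvalue, so $j\leq5$, against proposition \ref{prop:main}.

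Similarly, for the least $n$ with $C_n\neq P_n$, every component other than $P_n$
is minimal. So that $n$ is at least $17$.
\end{proof}

\section{Conjectures}

Theorem \ref{thm:regular} cannot be extended indefinitely. The following dimension
count is of the kind introduced in \cite{Gu,HO}.

\begin{Proposition}
There is a nonsmoothable commuting triple of $34\times34$ matrices with $X$
$12$-regular.
\end{Proposition}

\begin{proof}
Let $X$ be nilpotent, with five blocks of size $4$ and seven of size $2$. The
entries of its centralizer $\cc$ have $74$ coefficients of $x^0$ and $144$
coefficients of $x^1$. For $Y,Z\in\cc$ with no $x^0$ terms, commutativity is at most
$\dim\cc-218$ equations in $2(\dim\cc-74)$ unknowns. After conjugating and adding
scalars, we obtain a family of triples of dimension at least $34^2+73$. But
$\dim P_{34}=34^2+68$.
\end{proof}

\begin{Conjecture}
Every commuting triple with $X$ $11$-regular is smoothable.
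\end{Conjecture}

Our upper bounds are not sharp, and better ones should extend theorem
\ref{thm:sixteen} somewhat. Reaching $n=28$ by comparing dimensions would also
require a better lower bound. Indeed, the same count for six blocks of size $3$ and
four of size $1$ gives a family with $n=22$, $g\geq6$ and $\delta\geq32$, which
satisfies \eqref{eq:lower}. We expect that the error term in theorem
\ref{thm:lower} is not really there.

\begin{Conjecture}
Every component of $C_n$ has dimension at least $n^2+2n$, and $C_n$ is irreducible
for $n\leq28$.
\end{Conjecture}

\end{document}
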